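# On Canonical Variables for Which Every Truncation of the Water Wave Hamiltonian Is Well-Posed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly nonlinear models of gravity waves are obtained by truncating the power series of the Hamiltonian. In the physical variables the truncation creates a short wavelength instability. Lushnikov and Zakharov removed it at fourth order by a canonical transform and conjectured that this can be done in every order. We prove the conjecture for periodic waves in two and three dimensions and for any depth. A single analytic canonical transform makes all truncations well-posed in Sobolev spaces near rest, uniformly in the order, and their solutions converge geometrically to the solution of the Euler equations. For high orders the result extends to waves of any steepness.

## 1. Introduction

Potential flow of an ideal fluid under a free surface obeys Zakharov's equations [1],

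$$\eta_t=\frac{\delta H}{\delta\psi},\qquad \psi_t=-\frac{\delta H}{\delta\eta}.\tag{1}$$

Here $\eta$ is the elevation, $\psi$ is the velocity potential at the surface and $H$ is the energy. Near rest

$$H=H_0+H_1+H_2+\dots,\tag{2}$$

where $H_n$ has degree $n+2$. Spectral simulations [2,3] use the *truncation of order $N$*, that is, $H_0+\dots+H_N$.

Truncation does not respect the stability of short waves. Lushnikov and Zakharov [4] found growth rates proportional to the wavenumber for $N=1,2$ in the absence of capillarity, and further evidence of ill-posedness is given in [5]. They proposed to pass to new variables $\xi,R$ before truncating, by a canonical transform

$$\eta=F(\xi),\qquad R=F'(\xi)^t\psi,\tag{3}$$

where $t$ denotes the transpose. For $N=2$ they found transforms for which the frozen coefficient dispersion relation is stable. With sample values for the neglected terms, stability lasts up to a steepness of about $0.14$. They conjectured that suitable variables exist in all orders.

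Later work obtained well-posed low order models by other means: artificial viscosity [6], analytic data [7], or a change of unknowns in the quadratic equations [8]. Duchêne and Melinand [9] justified a Hamiltonian model with $N=1$ which contains a Fourier filter tuned to the amplitude, and conjectured a filtered version for higher orders.

In this Article we prove the conjecture of [4] for the nonlinear Cauchy problem, without filter or damping.

1. There is one transform (3), independent of $N$ and of gravity, after which every truncation is well-posed for Sobolev data of small size $\varepsilon$. Solutions exist for $|t|\le c/\varepsilon$ and differ from the exact solution by at most $(C\varepsilon)^{N+2}|t|$. No constant depends on $N$.

2. Small amplitude is not needed at high orders. Take any smooth solution of (1) on $[0,T]$ with $|\eta|$ less than the depth $h$. In suitable variables all truncations of high order are well-posed near it, and their solutions converge to it geometrically on $[0,T]$. If $\Theta^2=\max(|\nabla\eta|^2+\eta^2/h^2)<1$, the ratio of convergence can be any number larger than $\Theta$.

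The cancellation behind the construction is that of Alinhac's good unknown [10], used for water waves by Lannes [11] and by Alazard and Métivier [12]. The good unknown is not a canonical variable. The closest earlier construction is that of Berti, Maspero and Murgante [13], who make it symplectic up to any prescribed degree of homogeneity in order to put the full equations in normal form. We need a transform which is exactly canonical and has a convergent power series. We build it by a recursion over dyadic scales.

## 2. Basic equations

The fluid occupies $-h<z<\eta(x)$, where $x\in\mathbb T^d$, $d=1,2$, and $0<h\le\infty$. In deep water we put $1/h=0$. Gravity is $g\ge0$, and there is no capillarity until Section 8.3.

We write $\|\cdot\|_s$ for the norm of the complex Sobolev space $H^s$, and $\langle v,w\rangle=\int vw\,dx$. Transposes refer to this bilinear pairing. The norm of $Y^s=H^s\times H^{s+1/2}$ is $|\cdot|_s$. Derivatives of maps are denoted by $d$ or by primes.

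Let $\Phi$ be the harmonic potential with surface value $\psi$ and no flux through the bottom. Put $G(\eta)\psi=(\Phi_z-\nabla\eta\cdot\nabla\Phi)|_{z=\eta}$. The operator $G_0=G(0)$ has symbol $|k|\tanh(h|k|)$, and

$$H=\tfrac12\langle\psi,G(\eta)\psi\rangle+\tfrac g2\langle\eta,\eta\rangle.\tag{4}$$

The vertical and horizontal velocities at the surface are

$$B=\mathcal B(\eta)\psi=\frac{G(\eta)\psi+\nabla\eta\cdot\nabla\psi}{1+\nabla\eta\cdot\nabla\eta},\qquad V=\nabla\psi-B\nabla\eta.\tag{5}$$

Eqs. (1) read $(\eta,\psi)_t=W(\eta,\psi)$, where

$$W_1=G(\eta)\psi,\qquad W_2=-g\eta-\tfrac12\nabla\psi\cdot\nabla\psi+\tfrac12(1+\nabla\eta\cdot\nabla\eta)B^2.\tag{6}$$

The Taylor coefficient is

$$a=g+dB[W]+V\cdot\nabla B.\tag{7}$$

By the vertical Euler equation it equals $-p_z$ at the surface, where $p$ is the pressure. The pressure vanishes at the surface, satisfies $\Delta_{x,z}p=-|\nabla^2_{x,z}\Phi|^2$, and has $p_z=-g$ at the bottom. The maximum principle and Hopf's lemma therefore give $a>0$, unless $g=0$ and $\psi$ is constant. This is the argument of Wu [14] and, for finite depth, Lannes [11].

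## 3. Analytic dependence on the surface

We shall estimate truncations by Cauchy's formula, so we need complex surfaces. As in [15], flatten the fluid by $z\mapsto z+(1+z/h)\eta$. Then

$$\langle G(\eta)f,\tilde f\rangle=\int_{-h}^0\!\int\Lambda\nabla_{x,z}\phi\cdot\nabla_{x,z}\tilde\phi\,dx\,dz,\qquad
\Lambda=\begin{pmatrix}(1+y)I&-\mathbf n\\-\mathbf n^T&\dfrac{1+\mathbf n\cdot\mathbf n}{1+y}\end{pmatrix},\tag{8}$$

with $y=\eta/h$ and $\mathbf n=(1+z/h)\nabla\eta$. Here $\tilde\phi$ is any extension of $\tilde f$ with square integrable gradient. The function $\phi$ is the extension of $f$ for which the integral vanishes whenever $\tilde f=0$.

Write $1+y=w_1+iw_2$ and $\mathbf n=\mathbf n_1+i\mathbf n_2$. Call $(y,\mathbf n)\in\mathbb C^{1+d}$ *elliptic* if

$$\operatorname{Re}(1+\mathbf n\cdot\mathbf n)>0,\qquad w_1>|w_1\mathbf n_2-w_2\mathbf n_1|.\tag{9}$$

The Schur complement of the block $w_1I$ in $\operatorname{Re}\Lambda$ equals
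$$\frac{w_1^2-|w_1\mathbf n_2-w_2\mathbf n_1|^2}{w_1|1+y|^2}.$$
So (9) makes $\operatorname{Re}\Lambda$ positive definite, and it remains so when $\mathbf n$ is multiplied by a number in $[0,1]$.

Elliptic points form an open set, which contains every real point with $y>-1$. It also contains $\zeta(y,\mathbf n)$ whenever $(y,\mathbf n)$ is real and $|\zeta|^2(y^2+|\mathbf n|^2)<1$. Indeed, the second condition then reads $1+y\operatorname{Re}\zeta>|\mathbf n\operatorname{Im}\zeta|$, which follows from the Cauchy–Schwarz inequality.

Fix a compact set $\Sigma\ni0$ of elliptic points and a number $M_1$. Put

$$\mathcal O_\delta=\Big\{\eta:\ \|\eta\|_4<M_1+\delta,\ \ \max_x\operatorname{dist}\big((\eta/h,\nabla\eta),\Sigma\big)<\delta\Big\}.\tag{10}$$

Choose $\delta$ so that the closed $4\delta$-neighbourhood of $\Sigma$ is elliptic. Recall that $H^3\subset C^1$ and $H^4\subset C^2$.

**Regular functions.** Let $\mathcal D\subset H^4$ be translation invariant, and let $f$ be a function of a pair $u=(\eta,\psi)$ with values in a Banach space. We call $f$ *regular over* $\mathcal D$ if, for some $\epsilon>0$ and some integer $q\ge4$, it is holomorphic on
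$$\{u\in H^q\times H^q:\ \operatorname{dist}_{H^4}(\eta,\mathcal D)<\epsilon\}$$
and bounded on bounded subsets of this set. The number $q$ is its *index*.

By Cauchy's inequalities, after $\epsilon$ is reduced, the derivatives of $f$ are regular with the same index. On bounded sets

$$\|f(u)-f(\tilde u)\|\le C\|u-\tilde u\|_q,\qquad \|f(u)-f(\tilde u)-df(u)(u-\tilde u)\|\le C\|u-\tilde u\|_q^2.\tag{11}$$

For nearby points this is Taylor's formula, and for distant points it follows from boundedness.

An operator valued function is *smoothing* if it is regular with values in $\mathcal L(H^{-m},H^m)$ for every $m$. The index may depend on $m$. No index below depends on $\Sigma,M_1,g$ or $h$.

**Lemma 1.** *Over $\mathcal O_{3\delta}$ the operator $G$ is symmetric. For each integer $m$ it is regular with values in $\mathcal L(H^{m+1/2},H^{m-1/2})$, with index $4+|m|$. For $f\in H^{3/2}$ and any vector field $V\in C^1$,*

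$$|\langle G(\eta)f,V\cdot\nabla f\rangle|\le C\|V\|_{C^1}\|f\|_{1/2}^2.\tag{12}$$

*Proof.* On $\mathcal O_{4\delta}$ the matrix $\Lambda$ is symmetric, bounded and holomorphic in $\eta$, and its real part is uniformly positive. The Lax–Milgram lemma gives $\phi$, holomorphic in $\eta$, with $\|\nabla_{x,z}\phi\|_{L^2}\le C\|f\|_{1/2}$. This proves the case $m=0$ and the symmetry.

The map $(\eta,f)\mapsto G(\eta)f$ commutes with translations. Hence $\partial^\alpha(G(\eta)f)$ is a sum of terms $d^kG(\eta)[\partial^{\alpha_1}\eta,\dots,\partial^{\alpha_k}\eta]\partial^{\alpha_0}f$ with $\sum\alpha_i=\alpha$. This gives $m>0$, and transposition gives $m<0$.

Estimate (12) comes from a Rellich identity. Difference quotients in $x$ show that $\partial_{x_i}\nabla_{x,z}\phi\in L^2$. We may therefore take $\tilde\phi=V\cdot\nabla_x\phi$ in (8) and integrate by parts in $x$:

$$\langle Gf,V\cdot\nabla f\rangle=\sum_i\iint\Big[(\Lambda\nabla_{x,z}\phi\cdot\nabla_{x,z}V_i)\,\partial_i\phi-\tfrac12\partial_i(V_i\Lambda)\nabla_{x,z}\phi\cdot\nabla_{x,z}\phi\Big].$$

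Since $\nabla_x\Lambda$ is bounded, (12) follows. ∎

Consequently $\mathcal B$ is regular in $\mathcal L(H^{1/2},H^{-1/2})$ with index 4. The functions $B,V,W,a$ are regular in every $H^m$.

Translation invariance also removes the loss of derivatives hidden in the index.

**Lemma 2.** *Let $f$ commute with translations. Suppose that $f$ is regular in $Y^0$ and $df$ is regular in $\mathcal L(Y^1,Y^0)$, both with index $q$. Let $n\ge2q$. Then $f$ is holomorphic from $Y^{n+1}$ to $Y^n$ and bounded on bounded sets. For $1\le|\alpha|\le n$,*

$$\partial^\alpha f(u)=df(u)\partial^\alpha u+\mathcal R_\alpha(u),\tag{13}$$

*where*

$$\begin{aligned}|\mathcal R_\alpha(u)|_0&\le CA|u|_n&&\text{if }|u|_{n/2+q}\le A,\\ |\mathcal R_\alpha(u)-\mathcal R_\alpha(\tilde u)|_0&\le CA|u-\tilde u|_n&&\text{if }|u|_n,|\tilde u|_n\le A.\end{aligned}\tag{14}$$

*Here $C$ depends only on $n$, the bounds for $df$ and an upper bound for $A$. If instead $df$ is regular in $\mathcal L(L^2\times L^2)$, then $f$ is holomorphic from $H^n\times H^n$ to itself and bounded on bounded sets.*

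*Proof.* For smooth $u$, differentiate the identity $f(u(\cdot+b))=f(u)(\cdot+b)$ in $b$. The remainder $\mathcal R_\alpha$ is a sum of terms

$$\big(d^{k-1}(df)(u)[\partial^{\alpha_2}u,\dots,\partial^{\alpha_k}u]\big)\,\partial^{\alpha_1}u,\qquad k\ge2,\quad \sum\alpha_i=\alpha,\quad\alpha_i\ne0.$$

By the symmetry of $d^kf$ we may take $|\alpha_1|$ largest. Then $|\alpha_1|\le n-1$, and $|\alpha_i|\le n/2$ for $i\ge2$. Each term is bounded by $C|\partial^{\alpha_1}u|_1\prod_{i\ge2}|\partial^{\alpha_i}u|_q$. Multilinearity and (11) give (14).

The right side of (13) is thus holomorphic on $Y^{n+1}$, and (13) extends there by density. The last assertion is proved in the same way. ∎

## 4. Short wavelength stability analysis of the full Hamiltonian

For smooth real $\eta,\psi$, Lannes' shape derivative formula [11] states that

$$dG(\eta)[\delta\eta]\psi=-G(\eta)(B\,\delta\eta)-\nabla\cdot(V\delta\eta).\tag{15}$$

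Introduce the good unknown $\omega=\delta\psi-B\,\delta\eta$. Varying (6) gives

$$\delta W_1=G\omega-\nabla\cdot(V\delta\eta),\qquad \delta W_2-B\,\delta W_1=-(g+V\cdot\nabla B)\delta\eta-V\cdot\nabla\omega.$$

With (7), this is the identity

$$Z\,dW+dZ[W]=LZ,\qquad Z=\begin{pmatrix}1&0\\-B&1\end{pmatrix},\qquad L=\begin{pmatrix}-\nabla\cdot(V\,\cdot)&G\\-a&-V\cdot\nabla\end{pmatrix}.\tag{16}$$

The following observation serves only as motivation. Take $d=1$ and freeze the coefficients. Apart from advection, the part of $dW$ of first order in the wavenumber is
$$|k|\begin{pmatrix}-B&1\\-B^2&B\end{pmatrix}.$$
This matrix is nilpotent. The truncation of $B^2$ is not the square of the truncation of $B$, so truncation produces eigenvalues of order $|k|$.

The operator $L$, on the other hand, is *linear* in $V,G,a$, and its form survives any truncation. We therefore look for canonical variables in which $\delta R$ equals $\omega$ up to smoothing terms.

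## 5. Canonical transform

Denote the map (3) by $\mathcal C(\xi,R)=(\eta,\psi)$. It is canonical because $\langle\psi,d\eta\rangle=\langle R,d\xi\rangle$. Its generating functional $\langle R,F^{-1}(\eta)\rangle$ is linear in $R$, as in [4].

Varying (3) gives
$$\delta R=F'^t\delta\psi+\langle\psi,F''[\delta\xi,\cdot]\rangle.$$
For short waves $v,w$ we thus need $F'v\approx v$ and $F''[v,w]\approx-\mathcal B(\eta)^t(vw)$. The second condition involves the unknown $\eta=F(\xi)$. We satisfy it one octave at a time.

Let $P_j$ be the projection onto wave vectors $|k|\le2^j$, and let $\Pi_j=P_{j+1}-P_{j-1}$. Put

$$Q_j(v,w)=P_{j-1}\big(P_{j+1}v\,P_{j+1}w-P_jv\,P_jw\big).\tag{17}$$

This is the part of $vw$ formed by pairs of wave vectors with $2^j<\max(|k|,|l|)\le2^{j+1}$ and $|k+l|\le2^{j-1}$. It depends only on $\Pi_jv$ and $\Pi_jw$.

Fix a large integer $J$ and define

$$\begin{gathered}\beta_j(\xi)=P_j\mathcal B(P_j\xi)^tP_j,\qquad\gamma_j(\xi)=\tfrac12\beta_j(\xi)Q_j(\xi,\xi),\\ \xi_J=\xi,\qquad\xi_{j+1}=\xi_j-\gamma_j(\xi_j),\qquad F(\xi)=\lim_{j\to\infty}\xi_j.\end{gathered}\tag{18}$$

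**Proposition 1.** *For large $J$, the map $F$ is defined on $\mathcal O_\delta$ and satisfies*

$$\|F(\xi)-\xi\|_4\le C2^{-J}.\tag{19}$$

*Over $\mathcal O_{\delta/2}$ it has the following properties.*

*(i) $F$ takes values in $\mathcal O_{2\delta}$, preserves reality and the mean, and commutes with translations. Also $F(0)=0$ and $F'(0)=I$. For each $n\ge4$, $F-\mathrm{id}$ is regular in $H^{n+1}$ with index $n$.*

*(ii) $F'-I$ and $(F')^{-1}-I$ are smoothing.*

*(iii) With $B=\mathcal B(F(\xi))\psi$,*

$$\langle\psi,F''(\xi)[v,w]\rangle=-\langle Bv,w\rangle+\langle Sv,w\rangle,\tag{20}$$

*where $S(\xi,\psi)$ is smoothing.*

*Proof.* Put $\lambda=2^j$. If $\xi\in\mathcal O_{2\delta}$ and $j$ is large, then $P_j\xi\in\mathcal O_{3\delta}$. Indeed, $P_j$ does not increase the $H^4$ norm, and $\|\xi-P_j\xi\|_{C^1}\le C/\lambda$.

By Lemma 1, the $k$-th derivative of $\beta_j$ is bounded by $C\lambda^{1+4k}$ when all arguments and values are measured in $L^2$. The function $Q_j(v,w)$ has $O(\lambda^2)$ nonzero Fourier coefficients, each bounded by $C\|\Pi_jv\|_0\|\Pi_jw\|_0$. Hence $\|Q_j(v,w)\|_0\le C\lambda\|\Pi_jv\|_0\|\Pi_jw\|_0$.

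Since $\lambda^4\|\Pi_j\xi\|_0\le C$, the product rule gives

$$\begin{aligned}\|\gamma_j(\xi)\|_0&\le C\lambda^2\|\Pi_j\xi\|_0^2,\\ \|\gamma_j'(\xi)v\|_0&\le C\lambda^2\|\Pi_j\xi\|_0\|P_{j+1}v\|_0,\\ \|\gamma_j''(\xi)[v,w]-\beta_j(\xi)Q_j(v,w)\|_0&\le C\lambda^6\|\Pi_j\xi\|_0\|P_{j+1}v\|_0\|P_{j+1}w\|_0.\end{aligned}\tag{21}$$

(i) The difference $\xi_j-\xi$ contains only $|k|\le2^{j-1}$, so $\Pi_j\xi_j=\Pi_j\xi$. By (21),
$$\|\gamma_j(\xi_j)\|_{n+1}\le C_n\lambda^{-1}\|\xi\|_n .$$
With $n=4$ and $J$ large, induction keeps all $\xi_j$ in $\mathcal O_{3\delta/2}$ and gives (19). For each $n$ the series $\sum\gamma_j(\xi_j)$ of holomorphic maps converges in $H^{n+1}$, uniformly on bounded sets of $H^n$. The mean is preserved because $\mathcal B1=0$. The other statements in (i) are clear from (18).

(ii) Call a sequence *negligible* if for every $m'$ there is an $n$ such that it is $O(2^{-m'j})$, uniformly for $\xi,\psi$ bounded in $H^n$. The sequence $\|\Pi_j\xi\|_0$ is negligible. By (21), so is the norm of $\gamma_j'=\gamma_j'(\xi_j)$ in each of the Banach algebras $\mathcal L(H^{-m},H^m)$. Put

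$$D_j=(I-\gamma_{j-1}')\cdots(I-\gamma_J'),\qquad U_j=\cdots(I-\gamma_{j+1}')(I-\gamma_j').$$

In these algebras the infinite products converge, $D_j-I$ is bounded and $U_j-I$ is negligible. Hence $K_0=F'-I=U_J-I$ is smoothing.

In $\mathcal L(L^2)$ we have $\sum_j\|\gamma_j'\|\le C4^{-J}$, so $\|K_0\|\le1/2$ there for large $J$. The identity
$$(I+K_0)^{-1}=I-K_0+K_0(I+K_0)^{-1}K_0$$
completes the proof of (ii).

(iii) Let $\xi,\psi,v,w$ be smooth. Apply the chain rule to the finite compositions in (18) and pass to the limit. By (21) the terms are dominated by a summable sequence, and we get

$$\langle\psi,F''[v,w]\rangle=-\sum_{j\ge J}\big\langle U_{j+1}^t\psi,\ \gamma_j''(\xi_j)[D_jv,D_jw]\big\rangle.\tag{22}$$

Since $\Pi_jD_j=\Pi_j$, we have $Q_j(D_jv,D_jw)=Q_j(v,w)$. By the last line of (21), the $j$-th pairing in (22) equals

$$\langle b_j,Q_j(v,w)\rangle,\qquad b_j=\mathcal B(P_j\xi_j)P_jU_{j+1}^t\psi,$$

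up to a negligible multiple of $\|v\|_{-m}\|w\|_{-m}$.

The sequences $\|P_j\xi_j-F(\xi)\|_4$ and $\|P_jU_{j+1}^t\psi-\psi\|_{1/2}$ are negligible. By (11), so is $\|b_j-B\|_{-1/2}$. Also $\|Q_j(v,w)\|_{1/2}\le C\lambda^{2m+2}\|v\|_{-m}\|w\|_{-m}$. We may therefore replace $b_j$ by $B$, with an error of the same kind. These errors are holomorphic, and their sum is smoothing.

It remains to compare $\sum_{j\ge J}\langle B,Q_j(v,w)\rangle$ with $\langle B,vw\rangle$. The difference involves only pairs with $\max(|k|,|l|)\le2^J$ or $|k+l|>\max(|k|,|l|)/4$. For these pairs $(1+|k|)(1+|l|)\le C_J(1+|k+l|)^2$. By the Cauchy–Schwarz inequality the difference is at most

$$C\sum_k(1+|k|)^{2m}|\hat B_k|\ \|v\|_{-m}\|w\|_{-m}\le C\|B\|_{2m+2}\|v\|_{-m}\|w\|_{-m}.$$

It is linear in $B$, so it is smoothing too. ∎

Write $u=(\xi,R)$. The Hamiltonian vector field of $H\circ\mathcal C$ is $X=(d\mathcal C)^{-1}W\circ\mathcal C$. From now on $G,B,V,a,Z,L$ are regarded as functions of $u$. They remain regular, because by (i) and (ii) the map $\mathcal C$ is regular in every $H^m\times H^m$.

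**Proposition 2.** *If $F$ has properties (i)–(iii), then $X$ is regular in every $H^m\times H^m$. At smooth real $u$,*

$$dX=L+\mathcal T,\qquad\mathcal T\ \text{smoothing},\qquad\mathcal T(0)=0.\tag{23}$$

*Proof.* By (3) and (20), $\delta\eta=F'\delta\xi$ and $\delta R=F'^t\delta\psi-B\,\delta\xi+S\,\delta\xi$. Therefore

$$Z\,d\mathcal C=\begin{pmatrix}F'&0\\(F'^t)^{-1}(B-S)-BF'&(F'^t)^{-1}\end{pmatrix}=I+K.$$

By (ii) and the triangular form, $K$ and $(I+K)^{-1}-I$ are smoothing. Also $K(0)=0$. In particular $X=(I+K)^{-1}Z\,W\circ\mathcal C$ is regular.

Differentiate $d\mathcal C\,X=W\circ\mathcal C$, multiply by $Z$, and use (16) and the symmetry of $d^2\mathcal C$. The result is
$$(I+K)\,dX+dK[X]=L(I+K).$$
So (23) holds with $\mathcal T=(I+K)^{-1}(LK-KL-dK[X])$. This operator is smoothing because, by Lemma 1, $L$ has finite order on the whole Sobolev scale. ∎

## 6. Convergence of the series in the new variables

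Since $G1=0$ and $F'^t1=1$, adding a constant to $R$ changes none of $H\circ\mathcal C,X,a,V$, nor their Taylor terms. The mean of $\xi$ is accordingly conserved. From now on $\xi,\eta$ have zero mean and $R,\psi$ are taken modulo constants. Their norms are computed with the mean removed.

Let $\mathcal U\ni0$ be a bounded, open, translation invariant set of real zero-mean functions in $H^4$, and let $\rho>1$. We call $(F,\mathcal U,\rho)$ *admissible* if two conditions hold:

- $F$ has properties (i)–(iii) over $\mathcal D=\{\zeta\xi:\ |\zeta|\le\rho,\ \xi\in\mathcal U\}$;
- $F$ is an analytic diffeomorphism of $\mathcal U$ onto its image.

Since $F-\mathrm{id}$ gains a derivative, $F^{-1}$ is then analytic in each $H^n$, by induction on $n$. Apply the last part of Lemma 2 to $\mathcal C$ and to $(\xi,\psi)\mapsto(\xi,F'^t\psi)$. It shows that, for all large $n$, $\mathcal C$ is an analytic diffeomorphism of $(\mathcal U\cap H^n)\times H^n$ onto $(F(\mathcal U)\cap H^n)\times H^n$. Thus the change of variables loses no derivatives.

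For $M>0$ and $0<\theta<1$ consider two sets of real zero-mean surfaces:

$$\mathcal V_1=\{\|\eta\|_4<M,\ \max(|\nabla\eta|^2+\eta^2/h^2)<\theta^2\},\qquad \mathcal V_2=\{\|\eta\|_4<M,\ \max|\eta|/h<\theta\}.$$

**Proposition 3.** *For every $\rho\in(1,1/\theta)$ there are admissible variables with $F(\mathcal U)\supset\mathcal V_1$. For some $\rho>1$ there are admissible variables with $F(\mathcal U)\supset\mathcal V_2$.*

*Proof.* Let $\mathcal V_i'$ be the same sets with slightly larger parameters $M',\theta'$.

*First case.* We may assume $\rho\theta'<1$. Take $\mathcal U=\mathcal V_1'$ and $M_1=\rho M'$. Let $\Sigma$ consist of the points $\zeta(y,\mathbf n)$ with $|\zeta|\le\rho$, $(y,\mathbf n)$ real and $y^2+|\mathbf n|^2\le\theta'^2$. These points are elliptic, so Proposition 1 applies over $\mathcal D$.

By (19) and Cauchy's inequality, $\|F'-I\|_{\mathcal L(H^4)}\le1/2$ on $\mathcal V_1'$ for large $J$. As $\mathcal V_1'$ is convex, $F$ is a diffeomorphism on it. For $\eta\in\mathcal V_1$ and $J$ large, the map $\xi\mapsto\eta+\xi-F(\xi)$ is a contraction of a closed ball of radius $C2^{-J}$ about $\eta$, and this ball lies in $\mathcal V_1'$. Hence $F(\mathcal U)\supset\mathcal V_1$.

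*Second case.* We first map a disc of amplitudes onto a thin strip, in the spirit of conformal summation of series [16].

Fix $\tau_0\in(1,1/\theta')$ and put $M_1=\tau_0M'$. Consider the values of $\tau(\chi/h,\nabla\chi)$ for $\chi\in\mathcal V_2'$ and real $|\tau|\le\tau_0$. They lie in a compact set of real elliptic points. Let $\Sigma$ be a compact elliptic neighbourhood of that set, and construct $F$ by (18). As in the first case, $F$ is a diffeomorphism on $\mathcal V_2'$ whose image contains $\mathcal V_2$.

Let $P$ be the projection onto $0<|k|\le k_0$. Put

$$\varphi(r)=c\operatorname{artanh}\frac rc,\qquad F_0(\xi)=(1-P)\xi+\frac{\varphi(r)}rP\xi,\qquad r^2=\langle P\xi,P\xi\rangle.$$

The map $F_0$ is holomorphic for $|r|<c$. It takes the real part of this domain diffeomorphically onto all real functions. Let $\mathcal U$ be the real preimage of $\mathcal V_2'$. On $\mathcal U$ we have $0\le r\le r_0=c\tanh(M'/c)<c$.

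For $\xi\in\mathcal U$ and $\chi=F_0(\xi)$,

$$F_0(\zeta\xi)=\zeta(1-P)\chi+\tau P\chi,\qquad\tau=\frac{\varphi(\zeta r)}{\varphi(r)}.$$

The Taylor coefficients of $\varphi$ are nonnegative. If $\rho$ is close enough to 1, then $\rho r_0<c$ and $|\zeta|,|\tau|\le\varphi(\rho r)/\varphi(r)\le\tau_0$. Moreover,
$$|\operatorname{Im}\tau|\,\|P\chi\|_0=|\operatorname{Im}\varphi(\zeta r)|\le\pi c/4.$$
Hence

$$\|F_0(\zeta\xi)\|_4\le M_1,\qquad\|F_0(\zeta\xi)-(\operatorname{Re}\tau)\chi\|_3\le C(M'/k_0+k_0^3c).$$

Choose $k_0$ large, then $c$ small, then $\rho$. We obtain $F_0(\mathcal D)\subset\mathcal O_{\delta/2}$.

The map $F_0-\mathrm{id}$ involves finitely many modes. The Jacobian determinant of $F_0$ on these modes is $\varphi'(r)$ times a power of $\varphi(r)/r$, and it does not vanish. By compactness, $F_0'-I$, $(F_0')^{-1}-I$ and the form $\langle F'^t\psi,F_0''[\cdot,\cdot]\rangle$ are smoothing over $\mathcal D$. The chain rule now gives (i)–(iii) for $F\circ F_0$, which is the required map. ∎

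Fix admissible variables. If $f$ is regular over $\mathcal D$, its Taylor polynomial of degree $N$ is

$$f^{(N)}(u)=\frac1{2\pi i}\oint_{|\zeta|=\rho}f(\zeta u)\sum_{n=0}^N\zeta^{-n-1}\,d\zeta.\tag{24}$$

We put $f^{(\infty)}=f$. By (24), the functions $f^{(N)}$ are regular over $\mathcal U$ with bounds independent of $N$. Cauchy's inequalities also give

$$\|f-f^{(N)}\|\le C\rho^{-N}\ \text{ on bounded sets over }\mathcal U,\qquad\|f-f^{(N)}\|\le(C\|u\|_q)^{N+1}\ \text{ near }0.\tag{25}$$

## 7. Removal of instability from terms of all orders

Expand $H\circ\mathcal C$ as in (2). The Hamiltonian system of $H_0+\dots+H_N$ is

$$u_t=X_N(u),\qquad X_N=X^{(N+1)}.\tag{26}$$

We include the exact system as $N=\infty$. Identity (23) extends by analyticity to a neighbourhood of $\mathcal D$. Taking Taylor polynomials in it gives

$$dX_N=\begin{pmatrix}-\nabla\cdot(V^{(N)}\,\cdot)&G^{(N)}\\-a^{(N)}&-V^{(N)}\cdot\nabla\end{pmatrix}+\mathcal T^{(N)}.\tag{27}$$

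By (24), $G^{(N)}$ is symmetric, annihilates constants and satisfies (12) uniformly in $N$.

Fix a common index $q$ for the following functions:

- $X$ in $Y^0$, and $\mathcal T$ in $\mathcal L(Y^0)$;
- $a$ and $V$ in $H^3$;
- $G$ in the cases $m=0,1$ of Lemma 1.

Take $q$ so large that $\mathcal C$ is a diffeomorphism in $H^n\times H^n$ for $n\ge2q$. Then Lemma 2 applies to $X_N$, uniformly in $N$. **From now on $s\ge2q+2$ is an integer, and constants do not depend on $N$.**

### 7.1. Energy estimates

For real $v=(v_1,v_2)$ put

$$E_u(v)=\langle a^{(N)}v_1,v_1\rangle+\langle G^{(N)}v_2,v_2\rangle,\tag{28}$$

and let $E_u(v,w)$ be the associated bilinear form.

Call a real state $u$ *$\kappa$-stable* at order $N$ if $E_u(v)\ge\kappa|v|_0^2$ for all $v$, and $\xi$ lies in $\mathcal U$ at distance at least $\kappa$ from its boundary. Call it *stable* if this holds for some $\kappa>0$. By (11), states close in $Y^q$ to a $2\kappa$-stable state are $\kappa$-stable, uniformly in $N$ and on bounded sets.

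Suppose that $v_t=dX_N(u)v+f$. When (28) is differentiated, the terms $\pm2\langle a^{(N)}v_1,G^{(N)}v_2\rangle$ cancel. Omitting the superscripts, we are left with

$$\frac d{dt}E_u(v)=(dE_u[u_t])(v)+\int(V\cdot\nabla a-a\nabla\cdot V)v_1^2\,dx-2\langle Gv_2,V\cdot\nabla v_2\rangle+2E_u(v,\mathcal Tv+f).$$

Both $V$ and $\mathcal T$ vanish at $u=0$. So (11) and (12) give

$$\Big|\frac d{dt}E_u(v)\Big|\le C\big(|u|_q+|u_t|_q\big)|v|_0^2+C|v|_0|f|_0.\tag{29}$$

On a stable background, the growth rate of perturbations is therefore bounded independently of their wavelength.

For the nonlinear problem put $\mathcal E_n(u)=\sum_{|\alpha|\le n}E_u(\partial^\alpha u)$. On $\kappa$-stable states bounded in $Y^q$ it is equivalent to $|u|_n^2$.

**Lemma 3.** *Let $u(t)$ be $\kappa$-stable on $[0,T]$. The constants below depend on $\kappa$, the Sobolev exponent and an upper bound for $A$.*

*(a) Let $u$ be a smooth solution of $u_t=X_N(u)+\nu\Delta u$ with $0\le\nu\le1$. If $n\ge s$ and $|u|_{n-1}\le A$, then*

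$$\mathcal E_n(u(t))\le e^{CAt}\mathcal E_n(u(0)).\tag{30}$$

*(b) Let $u,\tilde u\in C(Y^s)\cap C^1(Y^{s-1})$ satisfy $u_t=X_N(u)+f$ and $\tilde u_t=X_N(\tilde u)+\tilde f$. Suppose that $\tilde\xi\in\mathcal U$ and $|u|_s,|\tilde u|_s,|f|_q\le A$. Then $w=u-\tilde u$ obeys*

$$|w(t)|_{s-1}\le Ce^{CAt}\Big(|w(0)|_{s-1}+\int_0^t|f-\tilde f|_{s-1}\,dt'\Big).\tag{31}$$

*Proof.* In both cases $|u_t|_q\le CA$, by Lemma 2 and $X_N(0)=0$.

(a) By (13) and (14), $v=\partial^\alpha u$ satisfies $v_t=dX_N(u)v+\nu\Delta v+\mathcal R_\alpha$ with $|\mathcal R_\alpha|_0\le CA|u|_n$. For $\alpha=0$ the same follows from (11) with $\tilde u=0$. Translation invariance of (28) gives

$$E_u(v,\Delta v)=-\sum_i\Big[E_u(\partial_iv)+(dE_u[\partial_iu])(v,\partial_iv)\Big]\le-\kappa|\nabla v|_0^2+CA|v|_0|\nabla v|_0\le CA|v|_0^2.$$

Add this contribution to (29), sum over $\alpha$ and apply Gronwall's lemma.

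(b) For $1\le|\alpha|\le s-1$, the function $\partial^\alpha w$ satisfies the linearized equation with source

$$(dX_N(u)-dX_N(\tilde u))\partial^\alpha\tilde u+\mathcal R_\alpha(u)-\mathcal R_\alpha(\tilde u)+\partial^\alpha(f-\tilde f).$$

By (11) and (14), its norm in $Y^0$ is at most $CA|w|_{s-1}+|f-\tilde f|_{s-1}$. For $\alpha=0$ the second inequality in (11) gives the same bound. Sum (29) over $\alpha$ and apply Gronwall's lemma. ∎

### 7.2. Well-posedness

**Theorem 1.** *Let $g\ge0$, $1\le N\le\infty$, and let $u_0\in Y^s$ be $2\kappa$-stable. Then (26) has a unique solution $u\in C([-T,T];Y^s)$ with $u(0)=u_0$, and this solution is $\kappa$-stable. The time $T>0$ depends on $\kappa$ and on a bound for $|u_0|_s$, but not on $N$. The solution depends continuously on the data in $Y^s$, and (30) holds for it with $n=s$.*

*Proof.* The same estimates hold for $-X_N$, so we take $t\ge0$. Uniqueness follows from (31). Choose $\epsilon$ so that all states within $2\epsilon$ of $u_0$ in $Y^{s-1}$ are $\kappa$-stable.

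*Smooth data.* Take smooth data within $\epsilon$ of $u_0$ in $Y^s$, and add $\nu\Delta u$ to (26). By Lemma 2, $X_N$ is locally Lipschitz from $Y^{n+1}$ to $Y^n$ for $n\ge2q$, and $|X_N(u)|_n\le C(|u|_n)|u|_{n+1}$. The heat semigroup gains one derivative at the integrable cost $(\nu t)^{-1/2}$. So the contraction principle gives a solution, which stays smooth as long as it exists in $Y^s$.

While $|u-u_0|_{s-1}\le2\epsilon$, estimate (30) bounds $|u|_s$, and hence $|u_t|_{s-2}$. Interpolation gives $|u(t)-u(0)|_{s-1}\le Ct^{1/2}$. The solution therefore remains in this region up to a time $T$ independent of $\nu$, $N$ and the data.

By (30) and induction on $n$, all higher norms are bounded on $[0,T]$ uniformly in $\nu$. By (31) the solutions converge as $\nu\to0$, and the limit is a smooth solution of (26).

*General data.* We use the Bona–Smith argument in its frequency envelope form [17]. Let $|u_0'-u_0|_s\le\epsilon/2$. For large $j$ let $u^j$ be the solution with data $P_ju_0'$. Put $c_j=2^{-j}|P_{j+1}u_0'|_{s+1}$, so that $\sum c_j^2\le C|u_0'|_s^2$. Estimates (30) and (31) give

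$$|u^{j+1}-u^j|_{s\pm1}\le C2^{\pm j}c_j.$$

The $i$-th dyadic block of this difference thus has norm at most $C2^{-|i-j|}c_j$ in $Y^s$. By Young's inequality $u^j$ converges in $C([0,T];Y^s)$ to a solution $u$, with

$$\sup_t|u-u^j|_s^2\le C\sum_{i\ge j}c_i^2.$$

The sequence $(c_j)\in\ell^2$ depends continuously on $u_0'$. For fixed $j$ so does $u^j\in C([0,T];Y^s)$, by (31) and interpolation. Hence $u$ depends continuously on $u_0'$. Finally, (30) with $n=s$ passes to the limit. ∎

### 7.3. Main result

**Theorem 2.** *Let $g>0$, $0<h\le\infty$ and $d=1,2$. Let $(F,\mathcal U,\rho)$ be admissible variables, as provided by Proposition 3.*

*(I) There are $\varepsilon_0,c,C>0$, independent of $N$, with the following property. Every real $u_0$ with $|u_0|_s\le\varepsilon\le\varepsilon_0$ is stable at every order $1\le N\le\infty$, so (26) is well-posed there. The solution $u_N$ exists for $|t|\le c/\varepsilon$, and on this interval*

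$$|u_N(t)|_s\le C\varepsilon,\qquad|u_N(t)-u_\infty(t)|_{s-1}\le(C\varepsilon)^{N+2}|t|.\tag{32}$$

*Here $\mathcal C(u_\infty)$ solves the exact equations (1).*

*(II) Let $(\eta,\psi)$ be a solution of (1) of any size, with both components in $C([0,T];H^{s+1})\cap C^1([0,T];H^s)$ and with $\eta(t)\in F(\mathcal U)$. For all large $N$, the solution $u_N$ of (26) with data $\mathcal C^{-1}(\eta,\psi)|_{t=0}$ exists and is stable on $[0,T]$, and*

$$\sup_{0\le t\le T}\|\mathcal C(u_N)-(\eta,\psi)\|_{s-1}\le C\rho^{-N}.\tag{33}$$

*Proof.* (I) At $u=0$ the form (28) is $g\|v_1\|_0^2+\langle G_0v_2,v_2\rangle$ for every $N$, and this form is coercive. So a fixed ball about $0$ is uniformly stable at all orders.

While $|u_N|_s\le2C_1\varepsilon$, estimate (30) gives $|u_N|_s\le C_1e^{C\varepsilon|t|}\varepsilon$, where $C_1$ comes from the equivalence of norms. For $|t|\le c/\varepsilon$ with small $c$, this improves the assumed bound. Theorem 1 then continues the solution over the whole interval.

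By Lemma 2, $X$ is holomorphic from $Y^s$ to $Y^{s-1}$. As in (25), $|(X-X_N)(u_\infty)|_{s-1}\le(C\varepsilon)^{N+2}$. Inserting this in (31) gives (32).

(II) The curve $u=\mathcal C^{-1}(\eta,\psi)$ is compact in $Y^s$ and solves $u_t=X(u)$. Along it $a>0$ by Section 2, and $\langle Gv_2,v_2\rangle\ge c\langle G_0v_2,v_2\rangle$ by (8). So it is uniformly stable for $N=\infty$.

By (25) and (11), there are $\kappa,\epsilon>0$ such that the $\epsilon$-neighbourhood of the curve in $Y^{s-1}$ is $2\kappa$-stable for all large $N$. While $|u_N-u|_{s-1}\le\epsilon$, estimate (30) bounds $|u_N|_s$ uniformly in $N$.

Now apply (31) with $\tilde u=u$ and $\tilde f=(X-X_N)(u)$, which is $O(\rho^{-N})$ in $Y^{s-1}$. It gives $|u_N-u|_{s-1}\le C\rho^{-N}$. For large $N$ this is less than $\epsilon/2$, so Theorem 1 continues $u_N$ up to time $T$. The Lipschitz bound for $\mathcal C$ gives (33). ∎

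Every smooth solution with $|\eta|<h$ on $[0,T]$ lies in some set $\mathcal V_2$. If $\Theta<\theta<1$, it lies in some set $\mathcal V_1$. So Proposition 3 and part (II) give the second statement of the Introduction.

## 8. Special cases

### 8.1. Lowest orders

The recursion (18) is explicit order by order. From the expansion of $G$ [3],
$$\mathcal B(\eta)\psi=G_0\psi-G_0(\eta G_0\psi)-\eta\Delta\psi+O(\eta^2).$$
Put $Q=\sum_{j\ge J}Q_j$. Then

$$\eta=\xi-\tfrac12G_0Q(\xi,\xi)+\tfrac12\sum_{j\ge J}P_j\Big[G_0\big(P_j\xi\;G_0Q_j(\xi,\xi)\big)+\Delta\big(P_j\xi\;Q_j(\xi,\xi)\big)\Big]+O(\xi^4).$$

With (3) and (4), this determines the quartic model. The cubic term of the Hamiltonian is

$$H_1=\tfrac12\int\xi\big(|\nabla R|^2-(G_0R)^2\big)dx+\langle G_0R,Q(\xi,G_0R)\rangle-\tfrac g2\langle G_0\xi,Q(\xi,\xi)\rangle.$$

For $N=1$ one has $a^{(1)}=g(1-G_0\xi)$ and $V^{(1)}=\nabla R$.

The transform of [4] begins with $\eta=\xi-\frac14G_0(\xi^2)$. It also acts on the product of a long and a short wave, which brings powers of $|k|\xi$ into the dispersion relation. The form $Q$ contains no such products.

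### 8.2. Zero gravity

For $g=0$ the coefficient (7) is quadratic in $R$. At $\xi=0$ we therefore have $a^{(N)}=a$ and $G^{(N)}=G_0$ for every $N\ge2$. By Section 2, $a>0$ if $R$ is not constant.

Hence each state $(0,R)\in Y^s$ with nonconstant $R$ has a neighbourhood on which all truncations with $N\ge2$ are well-posed. By Theorem 1, the neighbourhood and the time of existence do not depend on $N$.

### 8.3. Nonzero capillarity

Surface tension $\sigma>0$ adds $\sigma\nabla\cdot(\nabla\eta/\sqrt{1+\nabla\eta\cdot\nabla\eta})$ to $W_2$. This term is regular by (9). The transform is unchanged. Eqs. (16), (23) and (27) hold with $-a$ replaced by $-a+\sigma\nabla\cdot\mathcal K\nabla$, where $\mathcal K$ is the Hessian of $\sqrt{1+\mathbf n\cdot\mathbf n}$ at $\mathbf n=\nabla\eta$.

Add $\sigma\int\mathcal K^{(N)}\nabla v_1\cdot\nabla v_1\,dx$ to (28). The cross terms still cancel. After one integration by parts, the new advection term is bounded by $C\|V^{(N)}\|_{C^2}\|v_1\|_1^2$. So, with a larger index $q$, estimate (29) holds in the norm of $H^1\times H^{1/2}$, and the modified energy is coercive in this norm near rest.

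Thus no truncation has a linear short wavelength instability near rest when $\sigma>0$. Theorems 1 and 2 are proved here only for $\sigma=0$, which is the case where [4] finds the physical variables to fail.

## 9. Conclusion

Canonical variables which make the truncated gravity wave equations well-posed exist in all orders of nonlinearity, and one transform serves every order. The resulting polynomial Hamiltonian models converge geometrically to the Euler equations for data of finite smoothness. If the order is allowed to grow, there is no largest admissible steepness.

The Sobolev exponent has not been optimized. For steep waves the variables depend on a bound for the surface, and the ratio of convergence in the second case of Proposition 3 may be close to 1. The largest steepness attainable at a fixed low order, and the efficiency of these variables in computations, remain to be determined.
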